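\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}

\title{Extremal metrics and K-stability for generic polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
K-stability is now known not to imply the existence of an extremal
K\"ahler metric. We show that on a smooth minimal model of any dimension
the implication does hold for almost every polarisation in an explicit
open cone. For minimal models of numerical dimension one, and for minimal
threefolds whose effective divisors are movable, this is the whole ample
cone. The proof rests on a monotonicity formula, by which adding a
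positive multiple of the canonical class to a K-semistable class produces
a class with a constant scalar curvature metric.
\end{abstract}

\section{Introduction} \label{sec:intr}

Sz\'ekelyhidi~\cite{Sze}, extending conjectures of Yau, Tian and
Donaldson, predicted that a polarised manifold has an extremal metric
exactly when it is K-stable relative to a maximal torus. A uniform version
of this prediction has been proved by Trusiani~\cite{Tru}, following work
of Chen-Cheng~\cite{CC} and Li~\cite{Li1,Li2}. Related correspondences are
due to Boucksom-Jonsson~\cite{BJ25} and Darvas-Zhang~\cite{DZ}. The
original version was disproved by Liu~\cite{Liu} (see also
Tian-Zhang~\cite{TZ}). One can therefore ask how often it fails as the
polarisation of a fixed manifold varies.

We study this question for a smooth complex projective variety $X$ of
dimension $n\geqslant2$ whose canonical class $K$ is nef and not
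numerically trivial. Such a variety is not uniruled, so the maximal torus
is trivial, extremal metrics have constant scalar curvature (cscK), and
relative K-stability is K-stability. For ample $L$, the class $L+sK$
contains a cscK metric when $s$ is large, by Jian-Shi-Song~\cite{JSS},
Sj\"ostr\"om Dyrefelt~\cite{SD20} and Song~\cite{Song}. See also
Hattori~\cite{Hat} for Calabi-Yau fibrations. Other classes can be
unstable, as shown by Ross~\cite{Ross} and Panov-Ross~\cite{PR}. Our
results describe the transition between the two behaviours.

For a subvariety $Z\subset X$ of dimension $d\geqslant 2$ put
\[ \sigma_L(Z)=d(d-1)\frac{K^2\cdot L^{d-2}\cdot Z}{L^d\cdot Z}. \]
Let $\Omega\subset N^1(X)_{\mathbf R}$ be the interior of the cone of
ample classes satisfying
\begin{equation}\label{eq:slope}
  \sigma_L(Z)\leqslant\sigma_L(X)\qquad\text{whenever }\dim Z\geqslant2.
\end{equation}
No condition is imposed on curves, and $\Omega$ can contain both stable
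and unstable classes.

\begin{thm}\label{thm:main}
  There is a relatively closed cone $W\subset\Omega$, meeting each segment
  in $\Omega$ parallel to $K$ in at most one point, such that for rational
  $L\in\Omega\setminus W$ the following are equivalent:
  \begin{enumerate}
    \item $L$ contains an extremal metric,
    \item $(X,L)$ is K-stable,
    \item $(X,L)$ is K-semistable.
  \end{enumerate}
  Moreover, if $(X,L)$ is K-semistable, $s>0$, and the segment from $L$ to
  $L+sK$ lies in $\Omega$, then $L+sK$ contains a cscK metric.
\end{thm}

In particular $W$ is nowhere dense and has measure zero, and the
polarisations in $\Omega$ for which the original conjecture fails have
density zero. For several kinds of variety the inequality
(\ref{eq:slope}) is automatic.

\begin{thm}\label{thm:all}
  Suppose that one of the following holds:
  \begin{enumerate}
    \item[(a)] $n$ is arbitrary and $K$ has numerical dimension one,
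    \item[(b)] $n=3$ and every prime divisor $Z$ with $K^2\cdot Z>0$ lies
      in the closure of the movable cone,
    \item[(c)] $n=2$.
  \end{enumerate}
  Then $\Omega$ is the ample cone. Consequently a polarisation $L$
  contains an extremal metric if and only if $L-\epsilon K$ is ample and
  K-semistable for some rational $\epsilon>0$. The ample classes
  containing extremal metrics form a contractible set.
\end{thm}

Case (a) includes every Calabi-Yau fibration over a curve whose canonical
class is pulled back from a class of positive degree on the base. We do
not prove the generic conjecture outside $\Omega$, and we make no claim
about the K-stability of the classes in $W$.

The idea of following the Futaki invariant in the direction of the
canonical class goes back to Li-Xu~\cite{LX} in the Fano case, where the
ray of the polarisation stays fixed. Differentiation in this direction is
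also basic in~\cite{BJ22,DZ}. Here we differentiate a second time. Up to a
factor, the part of the invariant which has no sign is a Wronskian of two
volume functions, and (\ref{eq:slope}) makes this Wronskian monotone.

Section~\ref{sec:defn} contains the definitions and the results that we
quote. The monotonicity formula and the two theorems are proved in
section~\ref{sec:mono}. In section~\ref{sec:ex} we show that the transition
from instability to existence takes place in every dimension.

\section{Basic definitions} \label{sec:defn}

We use the same symbol for a class and its pullbacks. Test-configurations
are assumed normal, and are compactified over $\mathbf P^1$ by a trivial
fibre at infinity. For an ample class $L\in N^1(X)_{\mathbf R}$ write
\[ V=L^n,\qquad V'=nK\cdot L^{n-1},\qquad V''=n(n-1)K^2\cdot L^{n-2}. \]
Thus a prime denotes differentiation in the direction $K$. We have $V'>0$
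and $V''/V=\sigma_L(X)$.

We first recall the properties of the positive intersection product that we
need, from Boucksom-Favre-Jonsson~\cite{BFJ}. Let $\alpha$ be a big real
divisor class on a smooth projective variety of dimension $n+1$.
\begin{enumerate}
  \item[(P1)] The curve class $\langle\alpha^n\rangle$ depends
    continuously on $\alpha$, and $(n+1)\langle\alpha^n\rangle$ is the
    differential of the volume at $\alpha$.
  \item[(P2)] If $N$ is nef, then $\langle\alpha^n\rangle\cdot N$ is the
    supremum of $\beta^n\cdot N$ over nef classes $\beta$ on higher
    birational models with $\alpha-\beta$ pseudoeffective. If $\alpha$ is
    rational and $k\beta_k$ is the moving part of $|k\alpha|$ on the
    normalised blowup of its base ideal, then
    $\beta_k^{n+1}\to\vol(\alpha)$ and
    $\beta_k^n\cdot N\to\langle\alpha^n\rangle\cdot N$ as $k$ becomes
    large and divisible.
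  \item[(P3)] If $\alpha$ is rational and $E$ is a prime divisor, then
    $\langle\alpha^n\rangle\cdot E$ is the restricted volume of $\alpha$
    along $E$.
\end{enumerate}

It is useful to work with degenerations which make sense for all
polarisations at once. These are the models of Li~\cite{Li1,Li2}.

\begin{defn}
  A \emph{model} $(\cX,D)$ consists of a smooth projective variety $\cX$
  with a $\mathbf C^*$-equivariant morphism to $X\times\mathbf P^1$, and
  an $\mathbf R$-divisor $D\geqslant\cX_0$ supported on the central fibre
  $\cX_0$. We require that the morphism be an isomorphism away from
  $\cX_0$ and that $\cX_0$ have simple normal crossing support.
\end{defn}

For any ample $L$ the class $\cL=L+D$ is big. The divisor
\[ \Gamma=K_{\cX/X\times\mathbf P^1}+\cX_{0,\mathrm{red}}-\cX_0 \]
is effective, since its coefficients are log discrepancies of the log
canonical pair $(X\times\mathbf P^1,X\times\{0\})$. For a fixed model we
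define functions of $L$ by
\[ G=\frac{\vol(\cL)}{n+1},\qquad G'=\langle\cL^n\rangle\cdot K,\qquad
   H=\langle\cL^n\rangle\cdot\Gamma. \]
By (P1) they are continuous, and $G'$ is the derivative of $G$ in the
direction $K$. The \emph{Mabuchi invariant} of the model is
\begin{equation}\label{eq:M}
  M=H+G'-\frac{V'}{V}\,G.
\end{equation}
Neither $H$ nor $M$ changes when a positive multiple of $\cX_0$ is added to
$D$, so the condition $D\geqslant\cX_0$ is only a normalisation. If $\cL$
is semiample and $\cX_0$ is reduced, then $M$ is a positive multiple of the
Futaki invariant.

\begin{defn}
  An ample real class is \emph{semistable} if $M\geqslant0$ for all
  models.
\end{defn}

The link with K-stability and with metrics is provided by the following
known results.

\begin{prop}\label{prop:known}
  \begin{enumerate}
    \item A rational ample class is semistable if and only if it is
      K-semistable.
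    \item Let $L$ be an ample real class. If there is an $\epsilon>0$ such
      that $M\geqslant\epsilon H$ for all models, then $L$ contains a cscK
      metric.
    \item The classes containing cscK metrics form an open set, and the
      rational ones are K-stable.
  \end{enumerate}
\end{prop}

For the first statement, K-semistability is equivalent to non-negativity of
the Mabuchi invariant on ample test-configurations~\cite{BHJ17}, and the
invariant of a model is a limit of those of ample test-configurations by
Trusiani~\cite[Theorem B and Corollary A]{Tru}. For the second, $H$ is the
non-Archimedean entropy, which dominates a positive multiple of the
non-Archimedean $J$-functional (see~\cite{BJ22}). The hypothesis therefore
implies uniform K-stability for models. This gives a cscK metric by
Li~\cite{Li1} for rational classes, and by Mesquita-Piccione and Witt
Nystr\"om~\cite[Theorem A]{MW} for all K\"ahler classes. The third
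statement is due to LeBrun-Simanca~\cite{LS} and Stoppa~\cite{Sto}.

Finally we need a special case of the numerical criterion of
Datar-Pingali~\cite{DP} for generalised Monge-Amp\`ere equations on
projective manifolds. For $n=2$ it is Yau's solution of the Calabi
conjecture.

\begin{prop}\label{prop:DP}
  Let $L$ be ample, let $\chi$ be a K\"ahler form, and let $a,b>0$ satisfy
  $aL^n=n(n-1)[\chi]^2\cdot L^{n-2}+b[\chi]^n$. Suppose that
  \[ aL^d\cdot Z>d(d-1)[\chi]^2\cdot L^{d-2}\cdot Z \]
  for all subvarieties $Z$ of dimension $2\leqslant d<n$. Then there is a
  K\"ahler form $\omega\in L$ such that
  \[ a\omega^n=n(n-1)\chi^2\wedge\omega^{n-2}+b\chi^n. \]
\end{prop}

\section{The canonical class and stability} \label{sec:mono}

In this section we fix a model and follow its Mabuchi invariant along the
line $L+sK$, writing $V(s),H(s),M(s)$ and so on for the values at $L+sK$.
The result we are after is the following.

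\begin{thm}\label{thm:mono}
  If $s\geqslant0$ and the segment from $L$ to $L+sK$ lies in $\Omega$,
  then for every model
  \begin{equation}\label{eq:mono}
    V(s)M(s)\geqslant V(0)M(0)+\big(V(s)-V(0)\big)H(s).
  \end{equation}
\end{thm}

The coefficient of $H(s)$ is positive for $s>0$ and independent of the
model. This is what turns semistability into uniform stability. By
(\ref{eq:M}) we have
\begin{equation}\label{eq:split}
  VM=VH+(VG'-V'G),
\end{equation}
and we treat the two terms separately.

\begin{lem}\label{lem:H}
  The function $H(s)$ is non-negative and non-decreasing.
\end{lem}
\begin{proof}
  Let $E$ be a prime divisor on $\cX$, and let $\alpha$ and $A$ be
  rational classes, big and ample respectively. For divisible $k$,
  multiplication by a section of $kA$ which does not vanish identically on
  $E$ embeds the restriction of $H^0(k\alpha)$ to $E$ in that of
  $H^0(k\alpha+kA)$. By (P3),
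  \[ 0\leqslant\langle\alpha^n\rangle\cdot E\leqslant
     \langle(\alpha+A)^n\rangle\cdot E. \]
  By (P1) this remains true for real big $\alpha$ and real nef $A$. Take
  $A$ to be a positive multiple of $K$, and sum over the components of the
  effective divisor $\Gamma$.
\end{proof}

The next lemma is the only place where (\ref{eq:slope}) is used. Passing
from a solution of an equation of this type to an inequality for
test-configurations is a familiar step in the theory of the $J$-flow (see
Lejmi-Sz\'ekelyhidi~\cite{LeS} and Collins-Sz\'ekelyhidi~\cite{CS}).

\begin{lem}\label{lem:tc}
  Let $L$ be a rational ample class satisfying (\ref{eq:slope}), and let
  $(\mathcal Y,\beta)$ be a semiample test-configuration for $(X,L)$
  dominating $X\times\mathbf P^1$. Then
  \begin{equation}\label{eq:tc}
    nK^2\cdot\beta^{n-1}\geqslant\frac{V''}{V}\,\frac{\beta^{n+1}}{n+1}.
  \end{equation}
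\end{lem}
\begin{proof}
  Fix $\delta>0$. Let $\chi$ be a K\"ahler form in the class
  $K+\epsilon L$, where $0<\epsilon<\delta$ is rational. Define
  $\sigma^\chi(Z)$ by replacing $K$ with $[\chi]$ in the definition of
  $\sigma_L(Z)$. If $C$ is chosen so that $CL-K$ is nef, then for every
  $Z$, including $Z=X$,
  \[ 0\leqslant\sigma^\chi(Z)-\sigma_L(Z)\leqslant
     n^2(2C\epsilon+\epsilon^2). \]
  Take $\epsilon$ so small that the right hand side is less than $\delta$,
  and put
  \[ a=\sigma^\chi(X)+\delta,\qquad b=\frac{\delta V}{[\chi]^n}. \]
  By (\ref{eq:slope}) we have $\sigma^\chi(Z)<a$ for all $Z$, so
  Proposition~\ref{prop:DP} provides a solution $\omega$.

  On K\"ahler potentials for $\omega$ define functionals $E_j$ by
  $E_j(0)=0$ and
  \[ \frac{d}{dt}E_j(\phi_t)=\int_X\dot\phi_t\,
     \chi^j\wedge\omega_{\phi_t}^{n-j}, \]
  and let $\mathcal F=n(n-1)E_2+bE_n-aE_0$. The equation says that $0$ is
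  a critical point of $\mathcal F$. We claim that $\mathcal F\geqslant0$.

  By Chen~\cite{Chen}, for any $\eta>0$ a given potential $\phi$ is joined
  to $0$ by a smooth path of potentials $\phi_t$, $0\leqslant t\leqslant1$,
  with
  \[ \big(\ddot\phi_t-|\partial\dot\phi_t|^2_{\omega_{\phi_t}}\big)
     \,\omega_{\phi_t}^n=\eta\,\omega^n. \]
  Such a path defines a positive $(1,1)$-form $\Theta$ on the product of
  $X$ with an annulus. The second derivative of $E_j(\phi_t)$ is a
  positive multiple of the fibre integral of $\chi^j\wedge\Theta^{n-j+1}$,
  so it is non-negative, and for $j=0$ it equals $\eta V$. Hence the second
  derivative of $\mathcal F(\phi_t)$ is at least $-a\eta V$. The first
  derivative vanishes at $t=0$, so $\mathcal F(\phi)\geqslant-a\eta V/2$.
  Letting $\eta\to0$ proves the claim.

  Now take the ray of K\"ahler potentials given by a smooth,
  $S^1$-invariant, positively curved metric on the ample model of
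  $(\mathcal Y,\beta)$. Along it the slope of $E_j$ at infinity is
  $[\chi]^j\cdot\beta^{n-j+1}/(n-j+1)$ (see~\cite{BHJ19,SD18}). Since
  $\mathcal F$ is bounded below,
  \[ n[\chi]^2\cdot\beta^{n-1}+b[\chi]^n\cdot\beta
     -a\frac{\beta^{n+1}}{n+1}\geqslant0. \]
  The classes $b[\chi]^n$ and $\delta L^n$ agree on $X$, so the middle
  term is $\delta L^n\cdot\beta$. As $\delta\to0$ we have $[\chi]\to K$
  and $a\to V''/V$, which gives (\ref{eq:tc}).
\end{proof}

When $K$ has numerical dimension one no analysis is needed here, since
$V''=0$ and the left hand side of (\ref{eq:tc}) is an intersection of nef
classes.

\begin{lem}\label{lem:wronski}
  The Wronskian $w=VG'-V'G$ is non-decreasing along any segment in
  $\Omega$ in the direction $K$.
\end{lem}
\begin{proof}
  We first show that for $L\in\Omega$ and $h\geqslant0$,
  \begin{equation}\label{eq:second}
    G'(h)\geqslant G'(0)+h\,\frac{V''(0)}{V(0)}\,G(0).
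  \end{equation}
  Both sides are continuous in $L$ and $D$, and $\Omega$ is open, so we
  may assume that $L$ and $D$ are rational.

  The class $\cL$ is the sum of the semiample class $L+\cX_0$ and the
  effective vertical divisor $D-\cX_0$. For divisible $k$ the base ideal
  of $|k\cL|$ is therefore cosupported on $\cX_0$, and it is
  $\mathbf C^*$-invariant. Thus the classes $\beta_k$ in (P2) are semiample
  test-configurations for $(X,L)$. The class $\beta_k+hK$ is nef, and
  $(\cL+hK)-(\beta_k+hK)$ is effective. Using (P2) and then
  Lemma~\ref{lem:tc}, we get
  \begin{eqnarray*}
    G'(h)&\geqslant&(\beta_k+hK)^n\cdot K\\
      &\geqslant&\beta_k^n\cdot K+hnK^2\cdot\beta_k^{n-1}\\
      &\geqslant&\beta_k^n\cdot K
        +h\,\frac{V''(0)}{V(0)}\,\frac{\beta_k^{n+1}}{n+1}.
  \end{eqnarray*}
  Letting $k\to\infty$ gives (\ref{eq:second}).

  Apply (\ref{eq:second}) at an arbitrary point of the segment. It says
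  that the lower right Dini derivative of $G'$ is at least $V''G/V$. The
  functions $V$, $V'$ and $G$ are continuously differentiable, so the lower
  right Dini derivative of $w$ is at least
  \[ V'G'+V''G-V''G-V'G'=0 \]
  at every point. Since $w$ is continuous, it is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
  By (\ref{eq:split}) and Lemma~\ref{lem:wronski},
  \[ V(s)M(s)-V(0)M(0)\geqslant V(s)H(s)-V(0)H(0), \]
  and $H(0)\leqslant H(s)$ by Lemma~\ref{lem:H}.
\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\mathcal S$ be the cone of semistable classes and $\mathcal C$ the
  cone of ample classes containing cscK metrics. Since $M$ is continuous
  for each model, $\mathcal S$ is closed in the ample cone. By
  Proposition~\ref{prop:known}, $\mathcal C$ is open and its rational
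  points lie in $\mathcal S$. Hence $\mathcal C\subset\mathcal S$, and
  \[ W=\Omega\cap(\mathcal S\setminus\mathcal C) \]
  is closed in $\Omega$.

  Suppose that $L\in\mathcal S$, that $s>0$, and that the segment from $L$
  to $L+sK$ lies in $\Omega$. Then (\ref{eq:mono}) gives
  \[ M(s)\geqslant\Big(1-\frac{V(0)}{V(s)}\Big)H(s) \]
  for all models. Since $V(s)>V(0)$, Proposition~\ref{prop:known} shows
  that $L+sK\in\mathcal C$. This proves the last assertion of the theorem.
  It also shows that a segment in $\Omega$ parallel to $K$ cannot contain
  two points of $W$.

  Finally, a rational class in $\Omega\setminus W$ either lies in
  $\mathcal C$, in which case all three conditions hold, or lies outside
  $\mathcal S$, in which case none of them does.
\end{proof}

A line parallel to $K$ meets $\Omega$ in countably many intervals, and so
meets $W$ in a countable set. By Fubini's theorem $W$ has measure zero, and
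being closed in $\Omega$ it is nowhere dense. To count polarisations, let
$\rho$ be the Picard number and let $B\subset\Omega$ be a compact convex
set with non-empty interior. The number of integral classes in $RB$ grows
like $R^\rho$. Because $K$ is integral, these classes lie on
$O(R^{\rho-1})$ lines parallel to $K$, so only $O(R^{\rho-1})$ of them
belong to $W$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  We check (\ref{eq:slope}) for every ample $L$. In case (c) there is
  nothing to check. In case (a), any $Z$ is a component of a complete
  intersection of very ample divisors. Since $K$ is nef and $K^2$ has zero
  intersection with any $n-2$ ample classes, we get
  $\sigma_L(Z)=0=\sigma_L(X)$.

  In case (b) we must show that
  \begin{equation}\label{eq:siu}
    K^2\cdot Z\leqslant3\,\frac{L^2\cdot Z}{L^3}\,K^2\cdot L
  \end{equation}
  for prime divisors $Z$ with $K^2\cdot Z>0$. The inequality is linear in
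  $Z$, so it is enough to treat the class of a linear system without fixed
  components. On a resolution of its base locus write $Z=N+E$, with $N$
  nef and $E$ effective and exceptional. Then $K^2\cdot Z=K^2\cdot N$ and
  $L^2\cdot Z=L^2\cdot N$. By Siu's inequality~\cite[Theorem 2.2.15]{Laz}
  the class $3(L^2\cdot N/L^3)L-N$ is pseudoeffective. Intersecting it with
  $K^2$ gives (\ref{eq:siu}).

  Thus $\Omega$ is the ample cone. If $L-\epsilon K$ is ample and
  K-semistable, then $L\in\mathcal C$ by Theorem~\ref{thm:main}. The
  converse holds because $\mathcal C$ is open and contained in
  $\mathcal S$.

  For contractibility, project $\mathcal C$ to
  $N^1(X)_{\mathbf R}/\mathbf RK$. For every ample $L$ we have
  $L+sK\in\mathcal C$ for large $s$, by~\cite{SD20,Song}. So the image of
  $\mathcal C$ equals that of the ample cone, and is convex and open. We
  have shown that $\mathcal C+sK\subset\mathcal C$ for $s>0$, so the fibres
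  are intervals. As $\mathcal C$ is open, the projection has local
  continuous sections, which a partition of unity combines into a global
  one. Moving linearly along the fibres retracts $\mathcal C$ onto the
  image of this section, which is contractible.
\end{proof}

\section{Example} \label{sec:ex}

We now give varieties of type (a) on which both behaviours occur. As in the
ruled surface example of~\cite{Sze}, the instability comes from a negative
section over a curve of high genus, and we detect it by deformation to the
normal cone, following Ross-Thomas~\cite{RT}.

Let $\Sigma$ be a hyperelliptic curve of genus $g$ with a Weierstrass point
$p$. General polynomials of degrees two and three on $\mathbf P^1$ pull
back to sections of $\mathcal O(4p)$ and $\mathcal O(6p)$. They are the
Weierstrass coefficients of a smooth elliptic surface over $\Sigma$ with
irreducible fibres and a section of self-intersection $-1$. Take $n-1$ such
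surfaces with pairwise disjoint discriminants, and let $X$ be their fibre
product over $\Sigma$. This is a smooth variety of dimension $n$.

Let $F$ be the class of a fibre of $X\to\Sigma$, and let
$D_1,\ldots,D_{n-1}$ be the preimages of the sections. Then
\[ K=\kappa F,\qquad\kappa=2g+n-3. \]
The classes $F$ and $D_i+F/2$ have square zero, and their product is $1$,
so
\[ \Big(mF+\sum x_iD_i\Big)^n
   =n!\,x_1\cdots x_{n-1}\Big(m-\frac12\sum x_i\Big). \]
This class is ample when all $x_i>0$ and $m>\sum x_i$. We consider
\[ L_m=mF+\sum D_i,\qquad m>n-1, \]
and put $h=m-(n-1)/2$, so that $V=n!\,h$ and $V'/V=\kappa/h$.

Blow up $D_1\times\{0\}$ in $X\times\mathbf P^1$, with exceptional divisor
$E$. For rational $0<c<1$ the class $L_m-cE$ is relatively ample and
defines a test-configuration, for which $\Gamma=E$. Writing
\[ v(t)=(L_m-tD_1)^n=n!\,(1-t)(h+t/2), \]
we have
\[ H=V-v(c),\qquad
   \frac{(L_m-cE)^{n+1}}{n+1}=\int_0^c\big(v(t)-V\big)\,dt. \]
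The derivative of $v(t)$ in the direction $K$ is $n!\,\kappa(1-t)$. Adding
a large multiple of the central fibre and using (\ref{eq:M}), we obtain
\begin{eqnarray*}
  \frac{M}{n!}&=&h-(1-c)\Big(h+\frac c2\Big)
     -\frac{\kappa}{2h}\int_0^ct(1-t)\,dt\\
  &=&c\Big[h-\frac{1-c}{2}-\frac{\kappa}{12h}\,c(3-2c)\Big].
\end{eqnarray*}
Taking $c=3/4$ shows that $L_m$ is not semistable when
\[ 32h^2-4h<3\kappa. \]
For large $g$ this holds on a non-empty interval of ample classes.

The classes $L_m$ lie on a line parallel to $K$, so the results of
section~\ref{sec:mono} apply to them. For such $g$ there is therefore a
single finite number
\[ m_0>\frac{n-1}{2}+\sqrt{\frac{3\kappa}{32}},\qquad m_0>n-1, \]
such that $L_m$ contains an extremal metric exactly when $m>m_0$, and is
K-unstable for every rational $m$ with $n-1<m<m_0$. On this line the
conjecture of~\cite{Sze} holds for every polarisation, with the possible
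exception of $L_{m_0}$.

\end{document}
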